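\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the Bernstein inequalities\\ for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under volume doubling and a Gaussian heat kernel bound, Imekraz and Ouhabaz proved $L^p$ Bernstein inequalities for Schr\"odinger operators, characterized them by a gradient bound for the heat semigroup, and obtained reverse inequalities. We give a short, self-contained proof of these results, endpoints included. It needs no complex-time kernel estimates, no Dixmier--Malliavin factorization, no Riesz transforms and no Hardy or $BMO$ spaces. It also removes a volume hypothesis from the reverse inequality in $L^1$.
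\end{abstract}

\tableofcontents

\section{Introduction and main results}

Bernstein's inequality says that $\|P'\|_\infty\le N\|P\|_\infty$ when $P$ is a trigonometric polynomial of degree $N$. Imekraz and Ouhabaz \cite{IO} determined when such an estimate holds for sums of eigenfunctions of a Schr\"odinger operator on a manifold. Our purpose is to obtain their theorems by elementary means. We first fix the framework.

Let $M$ be a connected Riemannian manifold, not necessarily complete, with distance $d$ and measure $\mu$. The volume $V(x,r)$ of the ball $B(x,r)$ is assumed to be finite and doubling, so that for some $n>0$
\begin{equation}\label{doubling}
V(x,sr)\le Cs^nV(x,r),\qquad x\in M,\ r>0,\ s\ge1.
\end{equation}
Given $0\le W\in L^1_{\rm loc}(M)$, put
\[
Du:=(\nabla u,\sqrt W u).
\]
Thus $\|Du\|_p$ and $\|\nabla u\|_p+\|\sqrt Wu\|_p$ agree within a factor $2$. Let $L=-\Delta+W$ be the self-adjoint operator of the closed form $\|Du\|_2^2$. The form domain $\mathcal F$ may be the closure of $C_c^\infty(M)$ or the maximal domain. We use only that it is stable under multiplication by bounded Lipschitz functions, and that $\|Du\|_2=\|\sqrt Lu\|_2$ on $\mathcal F$. We suppose that $e^{-tL}$ has a kernel with
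\begin{equation}
|p_t(x,y)|\le\frac{C}{V(x,\sqrt t)}\,e^{-c\,d(x,y)^2/t},\qquad t>0,\ \text{a.e. }x,y.\tag{$G$}
\end{equation}
The hypotheses \eqref{doubling} and $(G)$ are in force throughout.

For $\lambda>0$, let $E_{\le\lambda}$ and $E_{\ge\lambda}$ be the spectral subspaces of $\sqrt L$ in $L^2(M)$ attached to $[0,\lambda]$ and $[\lambda,\infty)$. The \emph{Bernstein inequality} and the \emph{regularity property} are
\begin{align}
\|Du\|_p&\le C\lambda\|u\|_p,&&\lambda>0,\ u\in E_{\le\lambda},\tag{$B_p$}\\
\|De^{-tL}\|_{p\to p}&\le Ct^{-1/2},&&t>0.\tag{$R_p$}
\end{align}

\begin{theorem}\label{thm1}
The inequality $(B_p)$ holds for $1\le p\le2$.
\end{theorem}

\begin{theorem}\label{thm2}
For each $p\in[1,\infty]$, $(B_p)$ holds if and only if $(R_p)$ does.
\end{theorem}

\begin{remark}
In \cite{IO} these theorems are stated for a discrete spectrum, $L\phi_j=\lambda_j^2\phi_j$ with $0\le\lambda_0<\lambda_1\le\cdots$, and the Bernstein inequality is written as
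\begin{equation}\label{discrete}
\|Du\|_p\le C\lambda_N\|u\|_p,\qquad N\ge1,\ u\in\operatorname{span}(\phi_0,\dots,\phi_N).
\end{equation}
This is the same as $(B_p)$ for $\lambda\ge\lambda_1$. For $\lambda<\lambda_1$ the only case to consider is $u=\phi_0$, $\lambda\ge\lambda_0$. Then either $\lambda_0=0$ and $Du=0$, or \eqref{discrete} with $N=1$ gives $(B_p)$ with constant $C\lambda_1/\lambda_0$. Hence the two formulations are equivalent.
\end{remark}

Before \cite{IO}, the case of one eigenfunction on a compact manifold had been treated by Shi and Xu \cite{SX} and by Ortega-Cerd\`a and Pridhnani \cite{OP}. Filbir and Mhaskar \cite{FM} had treated sums of eigenfunctions, assuming gradient bounds on the heat kernel. In the present generality we know of no proof other than that of \cite{IO}. That paper also contains a version with two exponents.

\begin{theorem}\label{thm3}
Suppose also that, for some $m>0$, $p_t(x,x)\le Ct^{-m/2}$ for $0<t\le1$ and a.e.\ $x$. Let $1\le p\le q\le q_0$, where either $q_0=2$, or $q_0\in(2,\infty]$ and $(R_{q_0})$ holds. Then
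\begin{equation}
\|Du\|_q\le C\lambda\max(1,\lambda)^{m(\frac1p-\frac1q)}\|u\|_p,\qquad\lambda>0,\ u\in E_{\le\lambda}.\tag{$B_{p,q}$}
\end{equation}
\end{theorem}

For $\lambda=\lambda_N\ge\lambda_1>0$ the factor on the right is at most $C\lambda_N^{1+m(1/p-1/q)}$, as in \cite{IO}. The last theorem concerns the \emph{reverse Bernstein inequality}
\begin{equation}
\lambda\|u\|_q\le C\|Du\|_q,\qquad\lambda>0,\ u\in\mathcal F\cap E_{\ge\lambda}.\tag{$RB_q$}
\end{equation}
In the discrete case it applies to all finite sums $u=\sum_{j\ge N}\alpha_j\phi_j$, with $\lambda=\lambda_N$.

\begin{theorem}\label{thm4}
The inequality $(RB_q)$ holds for $2\le q\le\infty$. It holds for $1\le q<2$ whenever $(B_{q'})$ does, where $q'$ is the conjugate exponent.
\end{theorem}

For $q=1$ this is slightly more than in \cite{IO}, where $\inf_xV(x,1)>0$ is also assumed.

Here is the plan. Put $T=e^{-L/\lambda^2}$. The operator $T$ is invertible on $E_{\le\lambda}$, the operator $I-T$ is invertible on $E_{\ge\lambda}$, and both inverses are smooth functions of $T$. The first inversion gives $(B_p)$ and the second gives $(RB_q)$. The tools needed to carry this out have classical origins, and all are proved below.
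\begin{itemize}
\item Smooth functions of $T$ are bounded on every $L^p$. This is well known, see \cite{DOS}. In \cite{IO} such bounds come from the complex-time estimates of \cite{CCO}. We use Dixmier's argument \cite[Lemme 6]{Dix}, developed for spectral multipliers by Hulanicki \cite{Hul} and Hebisch \cite{Heb}, which needs only the exponential series.
\item $(R_1)$ follows from the weighted integration by parts of Grigor'yan \cite{Gri} and Coulhon and Duong \cite{CD}; see \cite{DOY} for potentials. We put no weight on the term containing $L$, so the usual Gaussian bound for $\partial_tp_t$ is not needed.
\item For $(B_p)\Rightarrow(R_p)$ we write the semigroup as an average of Riesz means. This standard formula (see, e.g., \cite{GP}) replaces the Dixmier--Malliavin factorization of \cite{IO}.
\item For $(RB_q)$ we estimate $u-Tu$ by Ledoux's duality argument for pseudo-Poincar\'e inequalities \cite{Led}; see also \cite[Section 2.2]{BK}. This treats all $q$ at once. The proof in \cite{IO} goes through $\sqrt Lu$, and for $q=\infty$ it requires Riesz transforms on $H^1_L$, molecules, $H^1_L$--$BMO_L$ duality and a $BMO_L\to L^\infty$ multiplier theorem. We neither use nor reprove these auxiliary results.
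\end{itemize}

\medskip
\noindent\textbf{Notation.} We write $(\cdot,\cdot)$ for the $L^2$ inner product. Norms may be infinite. Constants do not depend on $t$, $\lambda$, points of $M$ or the functions being estimated. The norm $\|\cdot\|_{p\to q}$ is computed on $L^2\cap L^p$. Our bounds then extend to $f\in L^p$ by density if $p<\infty$, and by the weak-$*$ convergence of $f\mathbf 1_{B(x_0,j)}$ to $f$ if $p=\infty$.

\section{Two consequences of the Gaussian bound}

Fix $t>0$ and set
\[
T=e^{-tL},\qquad k_y=p_t(\cdot,y),\qquad\rho_y=d(\cdot,y)/\sqrt t,\qquad v_y=V(y,\sqrt t).
\]
Statements involving $y$ are meant for almost every $y$. By \eqref{doubling},
\begin{equation}\label{volume}
\int_Me^{-\rho_y}\,d\mu\le\sum_{j\ge0}e^{-j}V(y,(j+1)\sqrt t)\le Cv_y.
\end{equation}
Since the heat kernel is symmetric and $Tk_y=p_{2t}(\cdot,y)$, $(G)$ gives $|k_y|+|Tk_y|\le Cv_y^{-1}e^{-2\rho_y}$. Hence there are constants $A$ and $C$ such that
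\begin{equation}\label{kernel}
\|e^{\rho_y}k_y\|_1\le A,\qquad\|k_y\|_2+\|e^{\rho_y}Tk_y\|_2\le Cv_y^{-1/2}.
\end{equation}
Next, if $S$ is a bounded operator on $L^2$, possibly vector-valued, then
\begin{equation}\label{columns}
\|ST\|_{1\to1}\le\esssup_y\|Sk_y\|_1.
\end{equation}
Indeed, for compactly supported $f\in L^2$ the integral $Tf=\int f(y)k_y\,d\mu(y)$ converges in $L^2$, so $S$ may be applied under the integral sign. Truncation and Fatou's lemma extend the resulting bound to $f\in L^1\cap L^2$.

We fix once and for all an integer $\ell>n/2+2$.

\begin{lemma}\label{mult}
If $F\in C^\ell([0,1])$, then $\|F(e^{-tL})\|_{p\to p}\le C_F$ for all $t>0$ and $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
The triangle inequality $\rho_y(x)\le\rho_z(x)+\rho_y(z)$ and \eqref{kernel} give
\[
\|e^{\rho_y}Tg\|_1\le\int_M\|e^{\rho_z}k_z\|_1\,e^{\rho_y(z)}|g(z)|\,d\mu(z)\le A\|e^{\rho_y}g\|_1.
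\]
Let $g_j=e^{ijT}k_y$ for $j\in\mathbb Z$. Summing the exponential series, we get $\|e^{\rho_y}g_j\|_1\le Ae^{A|j|}$. Also $\|g_j\|_2=\|k_y\|_2$, because $e^{ijT}$ is unitary. Take $R=1+A|j|$, and use Cauchy--Schwarz on $\{\rho_y<R\}$ and the weighted bound elsewhere. By \eqref{doubling} and \eqref{kernel},
\[
\|g_j\|_1\le V(y,R\sqrt t)^{1/2}\|k_y\|_2+Ae^{A|j|-R}\le C(1+|j|)^{n/2}.
\]
Thus $\|e^{ijT}T\|_{1\to1}\le C(1+|j|)^{n/2}$ by \eqref{columns}.

The function $(F(z)-F(0))/z=\int_0^1F'(\theta z)\,d\theta$ extends from $[0,1]$ to a $2\pi$-periodic $C^{\ell-1}$ function, whose Fourier coefficients satisfy $|c_j|\le C_F(1+|j|)^{1-\ell}$. Therefore
\[
F(T)=F(0)I+\sum_{j\in\mathbb Z}c_j\,e^{ijT}T,
\]
and the $L^1$ operator norms are summable by the choice of $\ell$. This settles $p=1$. Interpolation with $p=2$ gives $1\le p\le2$, and duality gives the rest since $F(T)^*=\overline F(T)$.
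\end{proof}

\begin{lemma}\label{grad}
The property $(R_p)$ holds for $1\le p\le2$.
\end{lemma}

\begin{proof}
The spectral theorem gives $\|LT\|_{2\to2}\le t^{-1}$ and $\|DT\|_{2\to2}=\|\sqrt LT\|_{2\to2}\le t^{-1/2}$. In particular $(R_2)$ holds, and by interpolation it is enough to prove $(R_1)$.

Let $u=Tk_y$ and $w=\min(e^{\rho_y},j)$ with $j\ge1$. Then $wu\in\mathcal F$ and $|\nabla w|\le t^{-1/2}w$. By the definition of $L$, the two bounds above and \eqref{kernel},
\begin{align}
\int_Mw|Du|^2\,d\mu&=(Lu,wu)-\int_M\bar u\,\nabla u\cdot\nabla w\,d\mu\notag\\
&\le\big(\|Lu\|_2+t^{-1/2}\|Du\|_2\big)\|wu\|_2
\le\frac2t\,\|k_y\|_2\,\|e^{\rho_y}Tk_y\|_2\le\frac C{tv_y}.\label{energy}
\end{align}
Letting $j\to\infty$ and using \eqref{volume}, we obtain
\[
\|DTk_y\|_1^2\le\int_Me^{\rho_y}|Du|^2\,d\mu\int_Me^{-\rho_y}\,d\mu\le\frac Ct.
\]
Now \eqref{columns} with $S=DT$ gives $\|De^{-2tL}\|_{1\to1}\le Ct^{-1/2}$.
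\end{proof}

\section{Proof of the Bernstein inequalities}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemma \ref{grad}, the first theorem follows from the second.

$(R_p)\Rightarrow(B_p)$. Fix $F_0\in C^\infty([0,1])$ equal to $1/z$ on $[1/e,1]$. By the spectral theorem,
\begin{equation}\label{low}
u=e^{-tL}F_0(e^{-tL})u\qquad\text{if }u\in E_{\le\lambda}\text{ and }0<t\le\lambda^{-2}.
\end{equation}
Taking $t=\lambda^{-2}$, we conclude from $(R_p)$ and Lemma \ref{mult} that
\[
\|Du\|_p\le C\lambda\|F_0(e^{-tL})u\|_p\le C'\lambda\|u\|_p.
\]

$(B_p)\Rightarrow(R_p)$. Let $\nu=\ell+1$, $t>0$ and $f\in L^2\cap L^p$. Consider the Riesz means
\[
f_s=(I-tL/s)_+^\nu f\in E_{\le\sqrt{s/t}},\qquad s>0.
\]
We have $f_s=F(e^{-(t/s)L})f$, where $F(z)=(1+\log z)_+^\nu$ vanishes on $[0,1/e]$ and belongs to $C^\ell([0,1])$. So $(B_p)$ and Lemma \ref{mult} give $\|Df_s\|_p\le C\sqrt{s/t}\,\|f\|_p$. The identity $\int_0^\infty(s-x)_+^\nu e^{-s}\,ds=\nu!\,e^{-x}$, valid for $x\ge0$, shows that
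\[
e^{-tL}f=\frac1{\nu!}\int_0^\infty f_s\,s^\nu e^{-s}\,ds.
\]
This integral converges in $\mathcal F$, since $\|f_s\|_2\le\|f\|_2$ and $\|Df_s\|_2\le\sqrt{s/t}\,\|f\|_2$. We may therefore apply $D$ under the integral sign, and
\[
\|De^{-tL}f\|_p\le\frac C{\sqrt t}\,\|f\|_p\int_0^\infty s^{\nu+1/2}e^{-s}\,ds=\frac{C'}{\sqrt t}\,\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $0<t\le1$. As $p_t(x,x)=\|p_{t/2}(x,\cdot)\|_2^2$, the hypothesis and duality give $\|e^{-tL}\|_{1\to\infty}\le\|e^{-tL/2}\|_{2\to\infty}^2\le Ct^{-m/2}$. Interpolating with the bounds $\|e^{-tL}\|_{r\to r}\le C$, $1\le r\le\infty$, we find
\[
\|e^{-tL}\|_{p\to q}\le Ct^{-\frac m2(\frac1p-\frac1q)}.
\]
By \eqref{low} with $t=\max(1,\lambda)^{-2}$ and Lemma \ref{mult}, it follows that
\[
\|u\|_q\le C\max(1,\lambda)^{m(\frac1p-\frac1q)}\|u\|_p,\qquad u\in E_{\le\lambda}.
\]
Finally, $(R_q)$ holds by interpolation between $(R_1)$ and $(R_{q_0})$, so $\|Du\|_q\le C\lambda\|u\|_q$.
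\end{proof}

\section{Proof of the reverse Bernstein inequality}

\begin{proof}[Proof of Theorem \ref{thm4}]
In both cases $(R_{q'})$ holds, by Lemma \ref{grad} or Theorem \ref{thm2}. Let $u\in\mathcal F$ and $g\in L^2\cap L^{q'}$. The function $s\mapsto(u,e^{-sL}g)$ is continuous on $[0,\infty)$, with derivative $-(Du,De^{-sL}g)$ for $s>0$. Hence
\[
|(u-e^{-tL}u,g)|\le\int_0^t\|Du\|_q\,\|De^{-sL}g\|_{q'}\,ds\le C\sqrt t\,\|Du\|_q\,\|g\|_{q'}.
\]
Such functions $g$ determine the $L^q$ norm for every $q\in[1,\infty]$, so
\begin{equation}\label{pp}
\|u-e^{-tL}u\|_q\le C\sqrt t\,\|Du\|_q,\qquad u\in\mathcal F,\ t>0.
\end{equation}
Fix $F_1\in C^\infty([0,1])$ equal to $1/(1-z)$ on $[0,1/e]$. If $u\in\mathcal F\cap E_{\ge\lambda}$ and $t=\lambda^{-2}$, then
\[
u=F_1(e^{-tL})(u-e^{-tL}u).
\]
Lemma \ref{mult} and \eqref{pp} now give $\|u\|_q\le C\lambda^{-1}\|Du\|_q$.
\end{proof}

\section{Semi-classical formulations}

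All the theorems of the introduction are now proved. In \cite{IO} they are deduced from semi-classical inequalities. Here those come out as consequences.

\begin{corollary}
Let $1\le p\le\infty$ and $0\ne\psi\in C_c^\infty([0,\infty))$. Then $(R_p)$ is equivalent to
\begin{equation}
\|D\psi(hL)\|_{p\to p}\le Ch^{-1/2},\qquad h>0.\tag{$SB_p$}
\end{equation}
If $(R_p)$ holds, $q=p'$, and $\Psi\in C^\infty([0,\infty))$ is zero near $0$ and constant near $\infty$, then
\begin{equation}
\|\Psi(hL)u\|_q\le C\sqrt h\,\|Du\|_q,\qquad h>0,\ u\in\mathcal F.\tag{$SRB_q$}
\end{equation}
\end{corollary}

\begin{proof}
The functions $F(z)=\psi(-\log z)/z$ and $H(z)=\Psi(-\log z)/(1-z)$ extend smoothly to $[0,1]$. With $T=e^{-hL}$ we have $\psi(hL)=TF(T)$ and $\Psi(hL)=H(T)(I-T)$. By Lemma \ref{mult} and \eqref{pp}, $(R_p)$ implies both inequalities.

Conversely, assume $(SB_p)$. We use Calder\'on's reproducing formula. Choose $b>0$ and $\eta\in C_c^\infty((b,\infty))$ with $\int_0^\infty\psi(s)\eta(s)\,ds/s=1$. For $u\in E_{\le\lambda}$ put
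\[
u_R=\int_{b/\lambda^2}^R\psi(hL)\eta(hL)u\,\frac{dh}h.
\]
As $R\to\infty$ the corresponding multiplier tends boundedly to $1$ on $(0,\lambda^2]$, so $\|D(u_R-u)\|_2=\|\sqrt L(u_R-u)\|_2\to0$. By $(SB_p)$ and Lemma \ref{mult} applied to $\eta(-\log z)$,
\[
\|Du\|_p\le\sup_R\|Du_R\|_p\le C\|u\|_p\int_{b/\lambda^2}^\infty h^{-3/2}\,dh=C'\lambda\|u\|_p.
\]
This is $(B_p)$, and Theorem \ref{thm2} yields $(R_p)$.
\end{proof}

In \cite{IO}, $(SRB_q)$ is written for $u\in L^2(M)$. We take $u$ in $\mathcal F$, the domain of $D$. Some such restriction is needed in general, as $u=1$ shows for the Dirichlet Laplacian on an interval.

\section{Examples and variants}

The other situations considered in \cite{IO} are covered by the same proofs.

\medskip
\noindent 1. \emph{Each term separately.} The proof of Theorem \ref{thm2} uses only that $D$ is linear and that $\|Du\|_2\le\|\sqrt Lu\|_2$. The equivalence therefore holds with $\nabla$ alone, or $\sqrt W$ alone, in place of $D$.

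\medskip
\noindent 2. \emph{Open subsets.} Let $L$ act on an open set $\Omega\subset M$, where $M$ satisfies \eqref{doubling}. Suppose that $(G)$ holds on $\Omega\times\Omega$ with the distance and volumes of $M$. All integrals are then taken over $\Omega$. Since $\mu(\Omega\cap B(y,r))\le V(y,r)$, nothing else changes, and $\Omega$ itself need not be doubling.

\medskip
\noindent 3. \emph{Divergence form operators.} Let $L=-\operatorname{div}(a\nabla)$ on a Euclidean domain with Dirichlet conditions, where the matrix $a$ is real, symmetric, measurable, bounded and uniformly elliptic. Then $(G)$ holds \cite[Chapter 6]{Ouh}. We take $D=a^{1/2}\nabla$, so that $|Du|$ is comparable to $|\nabla u|$. The only change is that $a\nabla u\cdot\nabla w$ replaces $\nabla u\cdot\nabla w$ in \eqref{energy}, which costs a constant factor.

\end{document}
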